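# A short proof of global existence for the incompressible Navier–Stokes–Maxwell–Stefan system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Jüngel proved that the incompressible Navier–Stokes–Maxwell–Stefan system with arbitrary molar masses has global bounded weak solutions. We give a short proof. After two elementary lemmas, the densities are obtained from one ordinary differential equation, one estimate and one limit. We also recover their exponential decay theorem, for every weak solution and without a positive lower bound on the initial densities.

## 1. The theorems

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz domain. There are $n=N+1\ge2$ species, with molar masses $M_i>0$ and diffusivities $D_{ik}=D_{ki}>0$ for $i\ne k$. Put $M_*=\min M_i$, $M^*=\max M_i$, and

$$
\Sigma=\Big\{\rho\in[0,1]^n:\sum_i\rho_i=1\Big\},\qquad E=\Big\{\xi\in\mathbb R^n:\sum_i\xi_i=0\Big\}.
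$$

For mass densities $\rho\in\Sigma$, the total concentration, molar fractions and entropy density are

$$
c=\sum_k\frac{\rho_k}{M_k}\in\Big[\frac1{M^*},\frac1{M_*}\Big],\qquad x_i=\frac{\rho_i}{cM_i},\qquad h(\rho)=\sum_i\frac{\rho_i}{M_i}\ln x_i .
$$

With $0\ln0=0$, the function $h$ is continuous and bounded on $\Sigma$. The map $\rho\mapsto x(\rho)$ is a smooth bijection of $\Sigma$ with smooth inverse

$$
\rho_i=\frac{M_ix_i}{\sum_kM_kx_k}. \tag{1}
$$

Define the friction matrix $A(\rho)$ by

$$
(A(\rho)\xi)_i=\sum_{k\ne i}\gamma_{ik}(\rho_k\xi_i-\rho_i\xi_k),\qquad \gamma_{ik}=\frac1{c^2M_iM_kD_{ik}} .
$$

The system of [CJ], with no-slip and no-flux boundary conditions, is

$$
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p=f,\qquad \operatorname{div}u=0, \tag{NS}
$$

$$
\partial_t\rho_i+\operatorname{div}(J_i+\rho_iu)=0,\qquad \nabla x(\rho)=-A(\rho)J,\qquad \sum_iJ_i=0. \tag{MS}
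$$

Here $J$, $\nabla x$ and $\rho\otimes u$ denote the $n\times d$ matrices with rows $J_i$, $\nabla x_i$ and $\rho_iu$.

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Constants $C$ depend only on $\Omega$, $(M_i)$ and $(D_{ik})$. As usual,

$$
\mathcal H=\Big\{v\in L^2(\Omega)^d:\int_\Omega v\cdot\nabla g=0\ \text{ for all }g\in H^1(\Omega)\Big\},
$$

$\mathcal V=\mathcal H\cap H_0^1(\Omega)^d$ with norm $\|\nabla v\|$, and $\mathcal V_2=\mathcal V\cap H^2(\Omega)^d$.

A *weak solution of* (NS) is a weakly continuous $u:[0,\infty)\to\mathcal H$ in $L^\infty(0,\infty;\mathcal H)\cap L^2(0,\infty;\mathcal V)$ such that, for all $v\in\mathcal V$ and $t\ge0$,

$$
\int_\Omega(u(t)-u^0)\cdot v=\int_0^t\Big(\int_\Omega(u\otimes u-\nabla u):\nabla v+\langle f,v\rangle\Big). \tag{2}
$$

Given $u\in L^\infty(0,\infty;\mathcal H)$, a *weak solution of* (MS) is a pair $(\rho,J)$ with the following properties. The function $\rho$ takes values in $\Sigma$. For every $T$, we have $\rho\in L^2(0,T;H^1)$ and $J\in L^2(0,T;L^2)$. The last two equations of (MS) hold a.e. Finally, for all $\phi\in H^1(\Omega)^n$ and $t\ge0$,

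$$
\int_\Omega(\rho(t)-\rho^0)\cdot\phi=\int_0^t\!\!\int_\Omega(J+\rho\otimes u):\nabla\phi . \tag{3}
$$

**Theorem 1 (existence).** *Let $u^0\in\mathcal H$ and $f\in L^2(0,\infty;\mathcal V')$, and let $\rho^0:\Omega\to\Sigma$ be measurable. Then* (NS), (MS) *has a weak solution $(u,\rho,J)$ on $[0,\infty)$. For every $T$,*

$$
\partial_tu\in L^2(0,T;\mathcal V_2'),\qquad \partial_t\rho_i\in L^2(0,T;H^1(\Omega)').
$$

This contains the main theorem of Chen and Jüngel [CJ, Theorem 1], once a force given on $(0,T)$ is extended by zero. We derive their exact weak formulation at the end of Section 4.

A bar denotes the mean over $\Omega$. The equilibrium and the relative entropy are

$$
x^\infty=x\big(\overline{\rho^0}\big),\qquad H(t)=\int_\Omega c\sum_ix_i\ln\frac{x_i}{x_i^\infty},
$$

where $c$ and $x$ are evaluated at $\rho(t)$.

**Theorem 2 (decay).** *There is $\lambda>0$, depending only on $\Omega$, $(M_i)$ and $(D_{ik})$, with the following property. For any $u\in L^\infty(0,\infty;\mathcal H)$, every weak solution of* (MS) *satisfies*

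$$
\|x(\rho(t))-x^\infty\|^2\le2M^*H(t)\le2M^*e^{-2\lambda t}H(0)\qquad\text{for all }t\ge0 .
$$

In particular $\|x_i(t)-x_i^\infty\|_{L^1}\le(2M^*|\Omega|)^{1/2}e^{-\lambda t}\sqrt{H(0)}$, where $|\Omega|=\sum_k\|\rho^0_k\|_{L^1}$. This is [CJ, Theorem 2], which was proved for the solution constructed there, assuming $f=0$ and $\rho_i^0\ge\eta>0$.

The statement in [CJ] does not list the dependence of $\lambda$ on $D_{ik}$. It is present in their proof and cannot be avoided: for $n=2$, $M_1=M_2=1$ and $u=0$, (MS) is the heat equation with diffusivity $D_{12}$.

## 2. Earlier proofs, and what is new

The proof in [CJ] extends that of Jüngel and Stelzer [JS] for equal masses and $u=0$. It inverts the friction matrix by Perron–Frobenius theory, following Giovangigli and Bothe (see [B1]). It then solves a time-discrete, fourth-order regularised problem in entropy variables. This scheme became the boundedness-by-entropy method [J], and it remains the standard route. See [DD] for artificial compressibility, [DJT] for reactions and [G] for the whole space.

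Two other routes are known to me.

- Marion and Temam [MT] treat unequal masses in a combustion model. They modify the diffusion coefficients, solve regularised equations, prove positivity by a maximum principle, justify a singular entropy estimate, and remove the regularisation.
- Braukhoff, Perugia and Stocker [BPS] solve a nonlinear space–time Galerkin problem with an elliptic regularisation and then take two limits. As with [J], the structural hypotheses must still be verified for the model.

The recent global strong solutions of [B2] concern three species or special friction coefficients.

**The new contribution is the short proof of Theorem 1.** It uses a continuous-time Galerkin scheme with a single parameter. The scheme needs no topological fixed-point theorem, no regularising spatial operator and no preliminary modification of the initial data. It also needs very little algebra: neither strict convexity of the entropy nor a mobility matrix appears.

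| Task | In [CJ] | Here |
|---|---|---|
| Invert $A$ | Perron–Frobenius theory | test with $\operatorname{sgn}\xi$ |
| Convexity | all leading minors of a Hessian | an epigraph is visibly convex |
| Approximation | implicit Euler, bi-Laplacian, positive data | one ODE |
| Solvability | Lax–Milgram and Leray–Schauder | Picard–Lindelöf |
| Compactness | discrete Aubin–Lions lemma | Rellich's theorem |
| Parameters | three | one |

Theorem 2 is independent of the construction and is not used for Theorem 1.

**Credit for the ingredients.** The entropy, the entropy variables and the cancellation of the convective term are those of [JS, CJ]. The function $P$ below is the convex conjugate of $h$; Bothe and Druet [BD] use such conjugates for incompressible mixtures. Adding a small multiple of the entropy variable under the time derivative is one layer of the multi-parameter Galerkin approximation of Mucha, Pokorný and Zatorska [MPZ]; see also [BHJ].

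Lemma 3(b) is known (see [MT, §3]), and Lemma 3(a) is Doeblin's argument for Markov chains. The flux is kept as an unknown in the limit, as in [G]. The compactness step is an elementary case of the argument behind the Aubin–Lions lemma. Section 5 adapts the shifted logarithm that Berselli, Georgiadis and Tzavaras [BGT] use for equal masses and $u=0$, and it uses the Holley–Stroock comparison argument.

No result from these papers is assumed. Besides basic Sobolev space theory, we use the Leray–Hopf theorem and, for Theorem 2, the logarithmic Sobolev inequality. Both are classical, and short proofs are included in the appendix.

## 3. Two lemmas

Let $\delta>0$ be the minimum of $\gamma_{ik}$ over $i\ne k$ and $\rho\in\Sigma$.

**Lemma 3.** *Let $\rho\in\Sigma$ and $A=A(\rho)$.*

(a) *$A$ maps $E$ bijectively onto $E$.*

(b) *If $\xi\in E$ and $\xi_i=0$ whenever $\rho_i=0$, then*

$$
\sum_{\rho_i>0}\frac{\xi_i(A\xi)_i}{\rho_i}\ge\delta\sum_{\rho_i>0}\frac{\xi_i^2}{\rho_i}.
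$$

*Proof.* For $\xi\in E$ and $s\in\mathbb R^n$ put $q_{ik}=(\rho_k\xi_i-\rho_i\xi_k)(s_i-s_k)$. Since $\gamma_{ik}=\gamma_{ki}$, $\sum\rho_k=1$ and $\sum\xi_k=0$,

$$
s\cdot A\xi=\sum_{i<k}\gamma_{ik}q_{ik},\qquad s\cdot\xi=\sum_{i<k}q_{ik}.
$$

Taking $s=(1,\dots,1)$ shows that $A\xi\in E$. Moreover, $s\cdot A\xi\ge\delta\,s\cdot\xi$ whenever all $q_{ik}\ge0$.

For (a), take $s_i=\operatorname{sgn}\xi_i$. Then $q_{ik}=\rho_k(|\xi_i|-s_k\xi_i)+\rho_i(|\xi_k|-s_i\xi_k)\ge0$. Hence $s\cdot A\xi\ge\delta\sum|\xi_i|$, so $A$ is injective on $E$.

For (b), choose $s$ with $\xi_i=\rho_is_i$. Then $q_{ik}=\rho_i\rho_k(s_i-s_k)^2\ge0$. Indices with $\rho_i=0$ contribute nothing, since $\xi_i=(A\xi)_i=0$ for them. ∎

We write $A(\rho)^{-1}$ for the inverse on $E$. It is smooth in $\rho$ by Cramer's rule.

Suppose that $\nabla x(\rho)=-A(\rho)J$ and $\sum J_i=0$. By (1) and the boundedness of $A$,

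$$
|\nabla\rho|\le C|\nabla x|\le C|J|. \tag{4}
$$

Suppose also that $J_i=0$ wherever $\rho_i=0$. Applying Lemma 3(b) to the columns of $J$, with $\kappa=\delta/M^*$, we get

$$
\mathcal D:=-\sum_{\rho_i>0}\frac{J_i\cdot\nabla x_i}{M_ix_i}=c\sum_{\rho_i>0}\frac{J_i\cdot(AJ)_i}{\rho_i}\ \ge\ \kappa\sum_{\rho_i>0}\frac{|J_i|^2}{\rho_i}\ \ge\ \kappa|J|^2 . \tag{5}
$$

**Lemma 4.** *The equation*

$$
\sum_{i=1}^ne^{M_i(w_i-P(w))}=1
$$

*defines a smooth convex function $P:\mathbb R^n\to\mathbb R$ with $P(w)\ge\max_iw_i$. Its gradient $\rho=P'(w)$ lies in $\Sigma$, has positive components, and satisfies*

$$
\frac{\ln x_i(\rho)}{M_i}=w_i-P(w),\qquad h(\rho)=\rho\cdot w-P(w). \tag{6}
$$

*Proof.* Let $F(w,s)=\sum_ie^{M_i(w_i-s)}$. As a function of $s$, it decreases from $\infty$ to $0$ with negative derivative. So $P$ is well defined, and it is smooth by the implicit function theorem. Its epigraph is $\{F\le1\}$, which is convex because $F$ is convex.

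The numbers $y_i=e^{M_i(w_i-P(w))}$ are positive and sum to $1$, so $w_i\le P(w)$. Differentiating $\sum_k y_k=1$ with respect to $w_i$ gives $\rho_i=M_iy_i/\sum_kM_ky_k$. Thus $\rho\in\Sigma$, and $x(\rho)=y$ by (1). This is the first identity in (6). Multiplying it by $\rho_i$ and summing gives the second. ∎

## 4. Proof of Theorem 1

Equation (NS) does not involve $\rho$. By the Leray–Hopf theorem it has a weak solution $u$ in the sense of (2); see [T, Theorem III.3.1] or the appendix. For $v\in\mathcal V_2\subset L^\infty$,

$$
\Big|\int_\Omega u\otimes u:\nabla v\Big|=\Big|\int_\Omega(u\cdot\nabla)u\cdot v\Big|\le C\|u\|\,\|\nabla u\|\,\|v\|_{H^2}.
$$

Hence $\partial_tu\in L^2(0,T;\mathcal V_2')$. We fix this $u$ and solve (MS).

**Step 1: the ODE.** For $m\ge1$, let $V_m$ be the space of $\mathbb R^n$-valued polynomials of degree at most $m$ on $\Omega$. We seek a $C^1$ curve $w_m(t)\in V_m$ such that the functions

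$$
\rho_m=P'(w_m),\qquad J_m=-A(\rho_m)^{-1}\nabla x(\rho_m)
$$

satisfy

$$
\int_\Omega\Big(\rho_m(t)+\frac{w_m(t)}m-\rho^0\Big)\cdot\phi=\int_0^t\!\!\int_\Omega(J_m+\rho_m\otimes u):\nabla\phi\qquad\text{for all }\phi\in V_m. \tag{7}
$$

The density $\rho_m$ automatically takes values in $\Sigma$. The flux $J_m$ is well defined, with columns in $E$, because $\sum_i\nabla x_i=0$.

At $t=0$, (7) says that $w_m(0)$ is a critical point on $V_m$ of

$$
I(w)=\int_\Omega\Big(P(w)-\rho^0\cdot w+\frac{|w|^2}{2m}\Big).
$$

Since $P(w)\ge\max_i w_i\ge\rho^0\cdot w$, we have $I(w)\ge\|w\|^2/(2m)$. So $I$ has a minimiser, which we take as $w_m(0)$. It satisfies

$$
\frac{\|w_m(0)\|^2}{2m}\le I(0)=|\Omega|P(0). \tag{8}
$$

With this initial value, (7) is equivalent to its time derivative,

$$
\int_\Omega\phi\cdot\Big(P''(w_m)+\frac1m\mathrm{Id}\Big)\partial_tw_m=\int_\Omega(J_m+\rho_m\otimes u):\nabla\phi\qquad\text{for all }\phi\in V_m. \tag{9}
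$$

Since $P''\ge0$, the bilinear form in $(\phi,\partial_tw_m)$ on the left is positive definite. Thus (9) is an ODE $\dot w_m=G(t,w_m)$ in the finite-dimensional space $V_m$. Both $G$ and $\partial_wG$ are continuous, because $P$, $x$ and $A^{-1}$ are smooth and $u$ is bounded and weakly continuous in $L^2$. By Picard–Lindelöf, a solution exists for as long as it stays bounded.

**Step 2: the estimate.** Take $\phi=w_m(t)$ in (9), and drop the index $m$ for a moment. From $\rho=P'(w)$, $\sum J_i=0$ and (6),

$$
\begin{aligned}
w\cdot P''(w)\partial_tw&=\partial_t\big(\rho\cdot w-P(w)\big)=\partial_th(\rho),\\
(\rho\otimes u):\nabla w&=u\cdot\nabla\big(P(w)\big),\\
J:\nabla w&=\sum_iJ_i\cdot\nabla\big(w_i-P(w)\big)=-\mathcal D .
\end{aligned}
$$

The second line integrates to zero because $u(t)\in\mathcal H$. By (5),

$$
\frac d{dt}\int_\Omega\Big(h(\rho_m)+\frac{|w_m|^2}{2m}\Big)+\kappa\|J_m\|^2\le0 .
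$$

Integrate in time, and use (8), (4) and the boundedness of $h$. This gives

$$
\frac{\|w_m(t)\|^2}m+\int_0^t\big(\|J_m\|^2+\|\nabla\rho_m\|^2\big)\le C, \tag{10}
$$

with $C$ independent of $m$ and $t$. In particular, $w_m$ exists for all $t\ge0$, and $\|w_m(t)/m\|\le C/\sqrt m$.

**Step 3: the limit.** Pass to a subsequence such that, on $\Omega\times(0,\infty)$,

$$
\rho_m\rightharpoonup\rho\ \text{ weakly-}*\text{ in }L^\infty,\qquad \nabla\rho_m\rightharpoonup\nabla\rho\ \text{ and }\ J_m\rightharpoonup J\ \text{ weakly in }L^2 .
$$

Then $\rho$ takes values in the closed convex set $\Sigma$, and $\sum J_i=0$.

For every $t$ and every polynomial $\phi$, the right side of (7) converges to that of (3), while $w_m(t)/m\to0$ in $L^2$. Polynomials are dense in $L^2(\Omega)$, so the bounded sequence $\rho_m(t)$ converges weakly in $L^2(\Omega)$ for every $t$. By dominated convergence its limit equals $\rho(t)$ for a.e. $t$, and we choose this representative of $\rho$.

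Thus (3) holds for polynomials. These are dense in $H^1(\Omega)$, so it holds for all $\phi\in H^1(\Omega)^n$. Since $J+\rho\otimes u\in L^2(0,T;L^2)$, (3) also gives $\partial_t\rho\in L^2(0,T;(H^1)')$.

It remains to identify the flux. By Rellich's theorem and duality, the embedding $L^2\subset(H^1)'$ is compact. Hence $\|\rho_m(t)-\rho(t)\|_{(H^1)'}\to0$ for every $t$, and these norms are uniformly bounded. The inequality $\|g\|^2\le\|g\|_{H^1}\|g\|_{(H^1)'}$, estimate (10) and dominated convergence give

$$
\int_0^T\|\rho_m-\rho\|^2\le\|\rho_m-\rho\|_{L^2(0,T;H^1)}\,\|\rho_m-\rho\|_{L^2(0,T;(H^1)')}\longrightarrow0 . \tag{11}
$$

Since $x$ and $A$ are Lipschitz on $\Sigma$, we get $x(\rho_m)\to x(\rho)$ and $A(\rho_m)\to A(\rho)$ strongly in $L^2(\Omega\times(0,T))$. Therefore $\nabla x(\rho_m)=-A(\rho_m)J_m$ passes to the limit in distributions, and $\nabla x(\rho)=-A(\rho)J$ a.e. This proves Theorem 1. ∎

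**The formulation of Chen and Jüngel.** Let a hat denote the first $N$ components. In the coordinates $\hat\xi$ on $E$, the map $A|_E$ has the matrix $A_0$ with entries

$$
(A_0)_{ik}=-(\gamma_{ik}-\gamma_{in})\rho_i\quad(k\ne i),\qquad (A_0)_{ii}=\gamma_{in}+\sum_{k\le N,\,k\ne i}(\gamma_{ik}-\gamma_{in})\rho_k .
$$

This is the matrix $A_0$ of [CJ], and $\hat J=-A_0^{-1}\nabla\hat x$. Let $q\in C_c^\infty(\overline\Omega\times[0,T))^N$. Test the time derivative of (3) with $(q,0)$, and use $\int_\Omega u\cdot\nabla(\hat\rho\cdot q)=0$. The result is

$$
\int_0^T\!\!\int_\Omega\Big(-\hat\rho\cdot\partial_tq+\nabla q:A_0^{-1}\nabla\hat x+((u\cdot\nabla)\hat\rho)\cdot q\Big)=\int_\Omega\hat\rho^{\,0}\cdot q(0).
$$

This is their weak formulation, without the restriction $\nabla q\cdot\nu=0$. Their weak formulation of (NS) follows from (2) in the same way. Our bound on $\partial_t\rho$ implies theirs, which is in the dual of a subspace of $H^2(\Omega)$.

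## 5. Proof of Theorem 2

Let $(\rho,J)$ be any weak solution. By (3), $\partial_t\rho\in L^2(0,T;(H^1)')$. Together with $\rho\in L^2(0,T;H^1)$, this gives $\rho\in C([0,T];L^2)$ [T, Lemma III.1.2]. Write the flux relation as

$$
-\nabla x_i=(AJ)_i=a_iJ_i-\rho_ib_i,\qquad a_i=\sum_{k\ne i}\gamma_{ik}\rho_k,\quad b_i=\sum_{k\ne i}\gamma_{ik}J_k . \tag{12}
$$

Here $\delta(1-\rho_i)\le a_i\le C$ and $|b_i|\le C|J|$. On the set $\{\rho_i=0\}=\{x_i=0\}$ we have $\nabla x_i=0$ a.e., and hence $J_i=0$ a.e. So (5) applies. Combined with (12), it gives

$$
\sum_{x_i>0}\frac{|\nabla x_i|^2}{x_i}\le C\sum_{\rho_i>0}\frac{|J_i|^2}{\rho_i}\le C\mathcal D . \tag{13}
$$

**Step 1: the entropy inequality.** If $\Phi$ is smooth near $\Sigma$, then for $0\le s\le t$,

$$
\int_\Omega\Phi(\rho(t))-\int_\Omega\Phi(\rho(s))=\int_s^t\langle\partial_t\rho,\Phi'(\rho)\rangle=\int_s^t\!\!\int_\Omega J:\nabla\big(\Phi'(\rho)\big). \tag{14}
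$$

The first equality is the usual chain rule. It holds for the $\Sigma$-valued averages $\rho^\tau(t)=\tau^{-1}\int_t^{t+\tau}\rho$. It persists as $\tau\to0$ because $\rho^\tau\to\rho$ in $C([0,T];L^2)$, $\partial_t\rho^\tau\to\partial_t\rho$ in $L^2(0,T;(H^1)')$, and $\Phi'(\rho^\tau)\rightharpoonup\Phi'(\rho)$ in $L^2(0,T;H^1)$. The second equality follows from (3): the convective term is $u\cdot\nabla\big(\rho\cdot\Phi'(\rho)-\Phi(\rho)\big)$, which integrates to zero.

For $\eta>0$ choose

$$
\Phi_\eta(\rho)=\sum_i\frac{\rho_i+\eta}{M_i}\ln\frac{\rho_i+\eta}{M_i}-c\ln c,\qquad\text{so that}\qquad \partial_i\Phi_\eta=\frac1{M_i}\ln\frac{\rho_i+\eta}{cM_i}.
$$

As $\eta\to0$, $\Phi_\eta\to h$ uniformly on $\Sigma$. Using $\nabla\rho_i=cM_i\nabla x_i+\rho_i\nabla c/c$, we find

$$
-J:\nabla\big(\Phi_\eta'(\rho)\big)=\sum_i\Big(\frac{c\,J_i\cdot(AJ)_i}{\rho_i+\eta}+\frac\eta{\rho_i+\eta}\,\frac{J_i\cdot\nabla c}{cM_i}\Big).
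$$

By (12) and (4), this is at least $-C|J|^2$, uniformly in $\eta$. It converges a.e. to $\mathcal D$, because $J_i=0$ where $\rho_i=0$. Fatou's lemma in (14) gives

$$
\int_\Omega h(\rho(t))+\int_s^t\!\!\int_\Omega\mathcal D\le\int_\Omega h(\rho(s))\qquad\text{for all }0\le s\le t. \tag{15}
$$

**Step 2: the dissipation controls $H$.** Constant test functions in (3) show that the mass of each species is conserved. Thus

$$
\int_\Omega cx_i=\int_\Omega\frac{\rho_i^0}{M_i}=Zx_i^\infty,\qquad Z=\int_\Omega c(\rho^0).
$$

A species of zero mass vanishes identically, and we omit it from the sums. It follows that $H(t)-\int_\Omega h(\rho(t))$ is constant in time.

For probability vectors $y$ and $a$ with $a_i>0$, put $K(y|a)=\sum_iy_i\ln(y_i/a_i)$. Since $(r\ln r)''\ge1$ on $(0,1]$, Taylor's formula gives $K(y|a)\ge\frac12|y-a|^2$. As $H=\int_\Omega cK(x|x^\infty)$ and $c\ge1/M^*$, this proves the first inequality of the theorem.

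The logarithmic Sobolev inequality states that, for bounded $0\le g\in H^1(\Omega)$,

$$
\int_\Omega g\ln\frac g{\bar g}\le C\int_{\{g>0\}}\frac{|\nabla g|^2}g . \tag{16}
$$

Let $\bar x$ be the spatial mean of $x$ at time $t$. By $K\ge0$, (16) and (13), for a.e. $t$,

$$
H(t)=\int_\Omega cK(x|\bar x)-ZK(x^\infty|\bar x)\le\frac1{M_*}\int_\Omega K(x|\bar x)\le\frac1{2\lambda}\int_\Omega\mathcal D ,
$$

where $\lambda>0$ depends only on $\Omega$, $(M_i)$ and $(D_{ik})$.

Now (15) yields $H(t)+2\lambda\int_s^tH\le H(s)$. In particular $H$ is nonincreasing, so $(1+2\lambda(t-s))H(t)\le H(s)$. Dividing $[0,t]$ into $k$ equal intervals gives $H(t)\le(1+2\lambda t/k)^{-k}H(0)$. Let $k\to\infty$. ∎

## Appendix. The two classical facts

**The Leray–Hopf theorem.** *For $u^0\in\mathcal H$ and $f\in L^2(0,\infty;\mathcal V')$, equation* (NS) *has a weak solution in the sense of* (2).

*Proof.* Take increasing finite-dimensional spaces $W_m\subset\mathcal V$ whose union is dense in $\mathcal V$, and hence in $\mathcal H$. Identity (2) for $u_m(t),v\in W_m$ is an ODE in integral form, locally solvable by Picard iteration. Testing its derivative with $u_m$ removes the cubic term and gives

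$$
\|u_m(t)\|^2+\int_0^t\|\nabla u_m\|^2\le\|u^0\|^2+\int_0^\infty\|f\|_{\mathcal V'}^2 .
$$

So $u_m$ is global. Since $\|v\|_{L^4}^2\le C\|v\|^{1/2}\|\nabla v\|^{3/2}$ on $\mathcal V$, a subsequence satisfies $u_m\rightharpoonup u$ in $L^2(0,\infty;\mathcal V)$ and $u_m\otimes u_m\rightharpoonup S$ in $L^{4/3}(0,T;L^2)$ for every $T$.

For $v\in\bigcup W_m$, the right side of the Galerkin identity then converges for every $t$, and its limit is continuous in $t$. Hence $u_m(t)\rightharpoonup u(t)$ in $\mathcal H$ for every $t$, for a bounded, weakly continuous representative of $u$. Argument (11), with $\mathcal V$ in place of $H^1$, gives $u_m\to u$ in $L^2(0,T;\mathcal H)$. Thus $S=u\otimes u$, and (2) follows by density. ∎

**Proof of (16).** It suffices to treat $g+\eta$ and let $\eta\to0$. Normalise the measure of $\Omega$ to be $1$, and scale so that $g=v^2$ with $0<v\in H^1$ and $\|v\|_{L^2}=1$. From $\ln v\le v-1$ we get

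$$
v^2\ln v^2-v^2+1\le(v-1)^2(2v+1).
$$

By Cauchy–Schwarz, $\int v^2\ln v^2\le3\|v-1\|_{L^4}^2$. The triangle inequality gives $|1-\bar v|\le\|v-\bar v\|_{L^2}$. Hence $\|v-1\|_{L^4}\le2\|v-\bar v\|_{L^4}\le C\|\nabla v\|_{L^2}$ by the Sobolev–Poincaré inequality. Since $|\nabla v|^2=|\nabla g|^2/(4g)$, this proves (16). ∎
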